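\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\bw}{\overline w}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Global existence and blow-up on a network]{Global solutions and finite time blow-up for a hyperbolic chemotaxis model on a network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a semilinear hyperbolic-parabolic model of chemotaxis on a finite network. If the initial density and flux of the cells are small in $L^1$, the solution is global and converges exponentially to a stationary state, for all dissipative transmission coefficients. Smallness cannot be removed: on every network where the attractant is produced, there are nonnegative data whose solutions blow up in finite time.
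\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
u_t+\lambda v_x=0,\\[2pt]
v_t+\lambda u_x=u\phi_x-\beta v,\\[2pt]
\phi_t=D\phi_{xx}+au-b\phi ,
\end{array}\right.
\end{equation}
posed on the arcs of a finite network. Here $u$ is the density of cells moving with speed $\lambda$, $\lambda v$ is their flux, and $\phi$ is the concentration of an attractant which they produce. The densities of the cells moving in the two directions are $u^\pm=(u\pm v)/2$. The model goes back to \cite{Se,GA}. On networks it describes the migration of fibroblasts along an artificial scaffold \cite{BNR,GN}.

The stability of constant states on the line and on an interval was studied in \cite{GMNR}. On a network, Guarguaglini and Natalini \cite{GN} proved global existence for data which are small in $H^1\times H^1\times H^2$. They require $a/b$ to be the same on all arcs, and impose on the transmission coefficients the condition
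\begin{equation}\label{H}
\text{at each node } N_\nu \text{ there is an arc } k \text{ with } K^\nu_{kj}>0 \text{ for all other arcs } j \text{ at } N_\nu .
\end{equation}
Guarguaglini \cite{G1} constructed small stationary solutions on acyclic networks and proved convergence to constant states. In \cite{G2} she allowed variable $a/b$ and nonhomogeneous boundary data, for small perturbations of a small stationary solution. Both papers keep \eqref{H} and smallness in Sobolev norms. See also \cite{LMX} for related results by energy methods.

Much less is known for large data. Bretti, Natalini and Ribot \cite{BNR} observed blow-up in simulations, and pointed out that no rigorous result decides whether it is real or a numerical artifact. To our knowledge, whether solutions of \eqref{sys} can blow up has remained open; the examples of \cite{HL} concern different hyperbolic models.

We prove two results. The first, Theorem \ref{global}, gives global existence and exponential convergence to a stationary solution as soon as
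\[
\|u_0\|_{1}+\|v_0\|_{1}\le \ep_0\,e^{-C_0\|\phi_0\|_{2}} .
\]
No derivative of the data has to be small, and there is no condition on the graph, on $a/b$, or of the type \eqref{H}.

The second, Theorem \ref{blowup}, shows that global existence fails for large data. For every $\phi_0$ and every arc with $a>0$, there are data with $u_0\ge|v_0|$, supported in that arc, for which $u$ blows up at a finite time $T$ like $6D/(a\lambda(T-t)^2)$. Thus, for each $\phi_0$ and for nonnegative densities $u_0^\pm$, a small mass gives a global solution, while a large mass need not.

The first result rests on the decay of the linear hyperbolic semigroup in $L^1$. To pass from $L^2$ to $L^1$ we expand the solution along paths, an idea used for transport on networks in \cite{CMS}.

The second result rests on the fact that, at small scales, a primitive $w$ of $u$ almost solves $w_{tt}-w_{xx}=ww_x$. For this equation with damping, Escudero \cite{Es} proved blow-up by a moment argument. Ghoul, Liu and Masmoudi \cite{GLM} found explicit self-similar solutions of its potential form and studied their stability in the backward light cone. Our profile is of the same kind. Since the parabolic equation is nonlocal, however, we must control the solution outside the cone too, and we must also connect the profile to nonnegative data. For the latter we exchange space and time, as is customary in the control of strings \cite{DZ}.

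Section 2 states the problem, and Section 3 derives linear decay from the transmission conditions. Sections 4 and 5 treat local and global existence. In Section 6 we construct a singular solution of the limit equation, and in Section 7 we perturb it into a solution of \eqref{sys}.

\section{Statement of the problem}

Let $\A=\{I_i: i\in\M\}$, $\M=\{1,\dots,m\}$, be the oriented arcs of a finite connected graph, each joining two distinct nodes. We count the external points among the nodes $N_\nu$, and denote by $\M^\nu$ the set of arcs meeting $N_\nu$. We put $n_i^\nu=1$ if $I_i$ ends at $N_\nu$, and $n_i^\nu=-1$ if it starts there. A function on $\A$ is a family of functions on the arcs. The spaces $L^p$ and $H^k$ are the products of the corresponding spaces on the arcs, and $\int$ denotes the sum of the integrals.

On $I_i$ we consider \eqref{sys} with constants
\[
\lambda_i,\ \beta_i,\ D_i,\ b_i>0,\qquad a_i\ge0 .
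\]
At each node $N_\nu$, for $i\in\M^\nu$, we impose the conditions of \cite{GN}:
\begin{align}
n_i^\nu\lambda_iv_i&=\sum_{j\in\M^\nu}K_{ij}^\nu(u_i-u_j), & K^\nu_{ij}&=K^\nu_{ji}\ge0,\label{TC}\\
n_i^\nu D_i\phi_{ix}&=\sum_{j\in\M^\nu}\alpha_{ij}^\nu(\phi_j-\phi_i), & \alpha^\nu_{ij}&=\alpha^\nu_{ji}\ge0.\label{KC}
\end{align}
At an external point they reduce to $v_i=\phi_{ix}=0$.

Data $u_0,v_0\in H^1$, $\phi_0\in H^2$ are \emph{admissible} if they satisfy \eqref{TC} and \eqref{KC}. We write $U=(u,v)$. As in \cite{GN}, a \emph{solution} on $[0,T)$ satisfies \eqref{sys}, \eqref{TC}, \eqref{KC} and
\[
U\in C([0,T);H^1)\cap C^1([0,T);L^2),\qquad \phi\in C([0,T);H^2)\cap C^1([0,T);L^2).
\]

We introduce the operators
\[
A_1U=(-\lambda v_x,\,-\lambda u_x-\beta v),\qquad A\phi=-D\phi_{xx}+b\phi ,
\]
on the subspaces of $H^1$ and $H^2$ defined by \eqref{TC} and \eqref{KC}. Both $A_1$ and $-A$ are m-dissipative in $L^2$ (\cite[Section 4]{GN}, \cite[Section 3]{G2}). Let $S(t)$ be the semigroup generated by $A_1$. The operator $A$ is self-adjoint, $A\ge\min b_i$, and its form domain is $H^1$. The spectral theorem and the inequality $\|g\|_\infty^2\le C\|g\|_2\|g\|_{H^1}$ therefore give
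\begin{equation}\label{heat}
\|\pa_xe^{-tA}f\|_\infty\le Ct^{-3/4}e^{-\gamma t}\|f\|_2,\qquad
\|e^{-tA}f\|_{H^2}\le Ct^{-1/2}\|f\|_{H^1}.
\end{equation}
Throughout, $\gamma\in(0,\min b_i)$ is a decay rate, which we decrease finitely many times.

Finally, we divide the arcs into \emph{classes}, by the equivalence relation generated by $i\sim j$ when $K^\nu_{ij}>0$ for some $\nu$. By \eqref{TC}, the mass of $u$ on each class is conserved. We set $\Pi U=(\overline u,0)$, where $\overline u$ equals, on each class, the mean of $u$ over that class. Then $\Pi S(t)=S(t)\Pi=\Pi$.

\section{Transmission conditions and linear decay}

Set
\[
\langle f,g\rangle_K=\frac12\sum_\nu\sum_{i,j\in\M^\nu}K^\nu_{ij}(f_i-f_j)(g_i-g_j)(N_\nu).
\]
For $U\in D(A_1)$ and $\theta\in H^1$, conditions \eqref{TC} give
\begin{equation}\label{green}
-\int\lambda v_x\theta=\int\lambda v\theta_x-\langle u,\theta\rangle_K .
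\end{equation}

\begin{prop}\label{L2}
We have $\|S(t)(1-\Pi)f\|_2\le Ce^{-\gamma t}\|f\|_2$.
\end{prop}

\begin{proof}
Let $U=S(t)f$, with $f\in D(A_1)$ and $\Pi f=0$. By \eqref{green},
\[
\frac12\frac{d}{dt}\int(u^2+v^2)=-\mathcal D,\qquad \mathcal D:=\int\beta v^2+\langle u,u\rangle_K .
\]
We add the usual cross term, adapted to the nodes. The kernel of the form $\mathfrak a(\zeta,\theta)=\int\lambda^2\zeta_x\theta_x+\langle\zeta,\theta\rangle_K$ consists of the functions which are constant on each class. By compactness, $\mathfrak a$ is coercive on the functions of $H^1$ with zero mean on each class. So there is a unique such function $\zeta(t)$ with
\[
\mathfrak a(\zeta,\theta)=\int u\theta\quad\text{for all }\theta\in H^1,
\]
and $\|\zeta\|_{H^1}\le C\|u\|_2$. By \eqref{green}, $\mathfrak a(\zeta_t,\theta)=\int\lambda v\theta_x-\langle u,\theta\rangle_K$, whence $\|\zeta_t\|_{H^1}\le C\mathcal D^{1/2}$. Using $\mathfrak a(\zeta,u)=\int u^2$, we find
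\[
\frac d{dt}\int\lambda v\zeta_x=-\int u^2+\langle\zeta,u\rangle_K-\int\lambda\beta v\zeta_x+\int\lambda v\zeta_{xt}\le-\frac12\int u^2+C\mathcal D .
\]
Hence, for small $\ep>0$, the quantity $\int(u^2+v^2+\ep\lambda v\zeta_x)$ is equivalent to $\|U\|_2^2$ and decays exponentially.
\end{proof}

In the variables $u^\pm$, the equation $U'=A_1U+(0,g)$ reads
\begin{equation}\label{diag}
u^\pm_t\pm\lambda u^\pm_x+\frac\beta2u^\pm=\frac\beta2u^\mp\pm\frac g2 .
\end{equation}
At a node, let $u^{\rm arr}_i=(u_i+n_i^\nu v_i)/2$ be the arriving waves and $u^{\rm dep}_i=(u_i-n_i^\nu v_i)/2$ the departing ones. Then \eqref{TC} reads $\Lambda(u^{\rm arr}-u^{\rm dep})=L(u^{\rm arr}+u^{\rm dep})$, where $\Lambda={\rm diag}(\lambda_i)$ and $L$ is positive semidefinite. Thus
\begin{equation}\label{scat}
u^{\rm dep}=(\Lambda+L)^{-1}(\Lambda-L)u^{\rm arr}.
\end{equation}
This matrix may have negative entries, and need not be a contraction in $\ell^1$.

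Let $S_0(t)$ be the semigroup defined by \eqref{scat} and by \eqref{diag} with zero right hand side. In this system both $u$ and $v$ are damped at the rate $\beta/2$. So \eqref{green} gives $\|S_0(t)f\|_2\le Ce^{-\gamma t}\|f\|_2$.

\begin{lemma}\label{paths}
We have $\|S_0(t)f\|_1\le C(1+t)^me^{-\gamma t}\|f\|_1$.
\end{lemma}

\begin{proof}
Parametrize each of the $2m$ directed copies $e$ of the arcs by the travel time $z\in(0,\ell_e)$, where $\ell_e=|I_i|/\lambda_i$. Following the characteristics backwards through the nodes, we get
\[
(S_0(t)f)_e(z)=\sum_{e',\tau}c_{e,e',\tau}(t,z)\,f_{e'}(z-t+\tau).
\]
Here $f_{e'}$ is extended by zero, and the coefficients are continuous in $z$. The index $\tau$ runs over the distinct nonnegative integer combinations of the travel times which do not exceed $t+\max\ell_e$. There are at most $C(1+t)^m$ of them.

Let $f$ be the indicator of an interval in $e'$, so short that its translates by distinct values of $\tau$ are disjoint. As the interval shrinks to a point, the $L^2$ bound for $S_0(t)$ gives $|c_{e,e',\tau}(t,z)|\le Ce^{-\gamma t}$ whenever $z-t+\tau\in(0,\ell_{e'})$. Summing over $e,e',\tau$ proves the claim.
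\end{proof}

\begin{lemma}\label{trace}
Let $h=\min\ell_e$, and let $U$ solve $U'=A_1U+(0,g)$ on $[t_0,t_1]$, where $t_1-t_0\le h$. The following quantities are bounded by $C(\|U(t_0)\|_1+\int_{t_0}^{t_1}\|g\|_1dt)$:
\begin{enumerate}
\item $\sup_{[t_0,t_1]}\|U(t)\|_1$;
\item the time integrals of $|u^\pm_i|$ at the ends of the arcs;
\item the integrals of $|u_i^\pm|$ along the characteristic segments of $u_i^\mp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound follows from Duhamel's formula for $S_0$, Lemma \ref{paths} and Gronwall's lemma. Hence the right hand side of \eqref{diag} is bounded in $L^1(\A\times(t_0,t_1))$ by the same quantity.

Every backward characteristic meets at most one node before reaching $t=t_0$. By \eqref{scat}, each value of $u^\pm$ is therefore a bounded linear combination of values of $U(t_0)$ and of integrals of that right hand side along characteristics. When the point moves on a line transversal to its own characteristic, the feet of these characteristics move with constant nonzero speed. Fubini's theorem gives the other two bounds.
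\end{proof}

\begin{prop}\label{L1}
We have $\|S(t)(1-\Pi)f\|_1\le Ce^{-\gamma t}\|f\|_1$.
\end{prop}

\begin{proof}
Let $Q=S(h)-S_0(h)$, and let $u^\pm$ be the components of $S(t)f$. The difference $S(t)f-S_0(t)f$ has zero initial value and solves the decoupled system with sources $\beta u^\mp/2$. Each value of $Qf$ is thus a bounded combination of integrals of the third type in Lemma \ref{trace}. It follows that $\|Qf\|_\infty\le C\|f\|_1$. Now
\[
S(nh)=S_0(nh)+\sum_{k=0}^{n-1}S((n-1-k)h)\,Q\,S_0(kh).
\]
We apply $1-\Pi$, and use Lemma \ref{paths} for $S_0$ and Proposition \ref{L2} for $S$. This proves the claim for $t=nh$, with a smaller $\gamma$. Lemma \ref{trace} covers the intermediate times.
\end{proof}

\section{Local existence}

Local existence is proved in \cite{GN,G2}. We give a short argument which also yields the continuation criterion that we need. Consider the integral equations
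\begin{equation}\label{mild}
\begin{aligned}
U(t)&=S(t)U_0+\int_0^tS(t-\sigma)(0,u\phi_x)(\sigma)\,d\sigma,\\
\phi(t)&=e^{-tA}\phi_0+\int_0^te^{-(t-\sigma)A}au(\sigma)\,d\sigma .
\end{aligned}
\end{equation}

\begin{prop}\label{local}
For admissible data there is a unique maximal solution, defined on an interval $[0,T_{\max})$. It is the unique solution of \eqref{mild} with $U$ continuous in $L^2$. If $T_{\max}<\infty$, then $\|U(t)\|_2$ is unbounded.
\end{prop}

\begin{proof}
By \eqref{heat},
\[
\|\phi_x(t)\|_\infty\le C\Big(t^{-3/4}\|\phi_0\|_2+t^{1/4}\sup_{[0,t]}\|u\|_2\Big).
\]
So, for data in $L^2$, the contraction principle solves \eqref{mild} for $U\in C([0,T];L^2)$, with $T$ depending only on the $L^2$ norms of the data. This gives uniqueness and the continuation criterion. It also shows that two solutions with nearby data satisfy, on compact time intervals,
\[
\|U-U'\|_2+\|\phi-\phi'\|_2+t^{3/4}\|\phi_x-\phi_x'\|_\infty\le C\big(\|U_0-U_0'\|_2+\|\phi_0-\phi_0'\|_2\big).
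\]

For admissible data, $\phi_x$ is continuous in $L^\infty$ up to $t=0$, and $(U,\phi)(\tau)-(U_0,\phi_0)=O(\tau)$ in $L^2$. Comparing the solution with its translate by $\tau$, we obtain $u\phi_x\in W^{1,1}(0,T;L^2)$. For an m-dissipative generator, a datum in its domain and a source in $W^{1,1}$, Duhamel's formula defines a $C^1$ solution which is continuous with values in the domain \cite[Section 4.1]{CH}. We apply this first to $U$ and then to $\phi$.
\end{proof}

\section{Global existence}

For a function $f\ge0$ on $(0,T)$ and $\delta\in\{0,\gamma/2\}$, set
\[
[f]_\delta=\sup_{0\le t<T}e^{\delta t}\int_t^{\min(t+1,T)}f(\sigma)\,d\sigma .
\]
Splitting the convolutions into unit intervals gives, with $C$ independent of $T$,
\begin{equation}\label{conv}
\sup_{t<T} e^{\delta t}\big(e^{-\gamma\,\cdot}*f\big)(t)\le C[f]_\delta,\qquad
\big[(t^{-3/4}e^{-\gamma t})*f\big]_\delta\le C[f]_\delta .
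\end{equation}
We use the functional
\[
\N_\delta(U,\phi)=\sup_{0\le t<T}e^{\delta t}\|U(t)\|_1+\big[\,\|\phi_x\|_\infty\big]_\delta .
\]

\begin{prop}\label{lin}
Let $(U,\phi)$ be a solution of the problem in which $u\phi_x$ is replaced by a given function $g$. Let $\delta=0$, or let $\delta=\gamma/2$ and $\Pi U(0)=0$. Then, with $C$ independent of $T$,
\[
\N_\delta(U,\phi)\le C\big(\|U(0)\|_1+\|\phi(0)\|_2+[\,\|g\|_1]_\delta\big).
\]
\end{prop}

\begin{proof}
Since $\Pi(0,g)=0$, Proposition \ref{L1} and \eqref{conv} give the bound for $U$. By Lemma \ref{trace}, the same bound holds for $[V]_\delta$, where
\[
V(t)=\|v(t)\|_1+\sum_\nu\sum_{i\in\M^\nu}|v_i(N_\nu,t)| .
\]
Write $\phi=A^{-1}(au)+\eta$. Since $L^1$ embeds in the dual of $H^1$, we have $\|A^{-1}f\|_{H^1}\le C\|f\|_1$. The equation then bounds $(A^{-1}f)_{xx}$ in $L^1$, so that $\|(A^{-1}f)_x\|_\infty\le C\|f\|_1$. This takes care of $A^{-1}(au)$.

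The remainder satisfies
\[
\eta_t+A\eta=A^{-1}(a\lambda v_x),\qquad \|\eta(0)\|_2\le\|\phi(0)\|_2+C\|u(0)\|_1 .
\]
For $f\in L^2$, integration by parts gives $|\int a\lambda v_xA^{-1}f|\le CV\|f\|_2$. Hence the source is bounded in $L^2$ by $CV$, and we conclude by \eqref{heat} and \eqref{conv}.
\end{proof}

\begin{theo}[Global existence]\label{global}
There are $\ep_0,C_0,\delta>0$, depending only on the network and the coefficients, with the following property. If admissible data satisfy
\begin{equation}\label{small}
\|u_0\|_1+\|v_0\|_1\le\ep_0\,e^{-C_0\|\phi_0\|_2},
\end{equation}
then $T_{\max}=\infty$, and there is a stationary solution $(U_\infty,\phi_\infty)$ such that
\[
\|U(t)-U_\infty\|_{H^1}+\|\phi(t)-\phi_\infty\|_{H^2}\le Me^{-\delta t},\qquad t\ge0,
\]
where $M$ depends on the data. The limit depends only on the masses of $u_0$ on the classes.
\end{theo}

\begin{proof}
Write $\phi=e^{-tA}\phi_0+\phi^1$, and let $k(t)=\|\pa_xe^{-tA}\phi_0\|_\infty$. By \eqref{heat}, $\int_0^\infty k\le C\|\phi_0\|_2$. Let $\N(T)$ be the value of $\N_0(U,\phi^1)$ on $(0,T)$. It is continuous in $T<T_{\max}$, and tends to $\|U_0\|_1$ as $T\to0$. Proposition \ref{lin} with $g=u\phi_x$ gives
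\[
\N(T)\le C\|U_0\|_1+C\N(T)^2+C\int_0^Tk(t)\N(t)\,dt .
\]
As long as $C\N\le1/2$, Gronwall's lemma yields $\N\le2C\|U_0\|_1\exp(2C\int_0^\infty k)$. For $C_0$ large and $\ep_0$ small, continuity therefore gives $\N\le2C\ep_0$ up to $T_{\max}$.

Next, Proposition \ref{L2} and \eqref{conv} imply
\[
\sup_{[0,T]}\|U\|_2\le C\|U_0\|_2+C\ep_0\sup_{[0,T]}\|U\|_2+C\int_0^Tk\,\|U\|_2\,dt .
\]
So $\|U\|_2$ is bounded, and $T_{\max}=\infty$ by Proposition \ref{local}.

After a translation in time we may assume $\int_0^\infty k\le\ep_0$, so that $\N_0(U,\phi)\le C\ep_0$ on $(0,\infty)$. Let $(U',\phi')$ be a second solution with this bound and with the same masses, and let $\delta=\gamma/2$. The difference $(\widetilde U,\widetilde\phi)$ solves the linear problem with $g=u\widetilde\phi_x+\widetilde u\phi'_x$, and
\[
[\,\|g\|_1]_\delta\le C\ep_0\,\N_\delta(\widetilde U,\widetilde\phi).
\]
Proposition \ref{lin} gives $\N_\delta(\widetilde U,\widetilde\phi)\le C\Delta$, where $\Delta=\|\widetilde U(0)\|_2+\|\widetilde\phi(0)\|_2$. By Proposition \ref{L2},
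\[
\sup_{[0,T]}e^{\delta t}\|\widetilde U\|_2\le C\Delta+C\Delta\sup_{t\ge0}\|u\|_2+C\ep_0\sup_{[0,T]}e^{\delta t}\|\widetilde U\|_2 .
\]
Together with the equation for $\widetilde\phi$, this shows that
\begin{equation}\label{diff}
\|\widetilde U(t)\|_2+\|\widetilde\phi(t)\|_2\le M\Delta\, e^{-\delta t}.
\end{equation}

Take for $(U',\phi')$ the translate of $(U,\phi)$ by $\tau$, divide by $\tau$ and let $\tau\to0$. We obtain $\|U_t\|_2+\|\phi_t\|_2\le Me^{-\delta t}$, so $(U,\phi)$ converges in $L^2$ at this rate. The identities
\[
A\phi=au-\phi_t,\qquad\lambda v_x=-u_t,\qquad \lambda u_x=u\phi_x-\beta v-v_t
\]
give the convergence in $H^1\times H^2$ and show that the limit is stationary. The last claim follows from \eqref{diff}.
\end{proof}

\begin{rema}
Under \eqref{H} there is only one class. If, moreover, $a_i/b_i$ does not depend on $i$, there is a constant solution with the same mass as $u_0$, and by \eqref{diff} it is the limit. This is the situation of \cite{GN}.
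\end{rema}

\section{A singular solution of the limit equation}

In this section $y$ is a rescaled space variable and $s$ is the rescaled time remaining before blow-up. We study
\begin{equation}\label{lim}
w_{ss}-w_{yy}=ww_y .
\end{equation}
The density and the flux will be proportional to $w_y$ and $w_s$.

Let $W$ be the odd function defined by
\[
W(z)=6z\quad(0\le z\le1),\qquad W(z)=\frac{6(3z-z^2-1)}{z^3-3z+3}\quad(z\ge1).
\]
Both expressions solve $((z^2-1)W)'=W^2/2-6$, and both have $W(1)=W'(1)=6$. Hence
\[
w^*(y,s)=s^{-1}W(y/s)
\]
solves \eqref{lim}. It is homogeneous of degree $-1$, and its first derivatives are locally Lipschitz in $\{s\ge0\}\setminus\{(0,0)\}$. However, $w^*_y$ changes sign and does not have compact support. The next proposition removes both defects at $s=1$.

\begin{prop}\label{profile}
There are $R_0\ge5$ and a solution $\bw$ of \eqref{lim} on $(\R\times[0,1])\setminus\{(0,0)\}$, odd in $y$ and with locally Lipschitz first derivatives, such that:
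\begin{enumerate}
\item $\bw=w^*$ near $(0,0)$;
\item $\bw_y=\bw_s=0$ for $|y|\ge R_0+1-s$;
\item $\bw_y(y,1)\ge|\bw_s(y,1)|$ for all $y$, with strict inequality for $|y|\le4$.
\end{enumerate}
\end{prop}

\begin{proof}
We work in $y\ge0$ and extend by oddness. Put
\[
\pa_\pm=\pa_y\pm\pa_s,\qquad p=\pa_-w,\qquad q=\pa_+w,\qquad r=q+w^2/4 .
\]
The inequality in (3) means $p,q\ge0$. Equation \eqref{lim} can be written as
\begin{equation}\label{pq}
w_y=\frac{p+q}2,\qquad \pa_+p=\pa_-q=-\frac w2(p+q),
\end{equation}
or as
\begin{equation}\label{wr}
\pa_+w=r-\frac{w^2}4,\qquad \pa_-r=-\frac w2\Big(r-\frac{w^2}4\Big).
\end{equation}
Conversely, \eqref{pq} propagates in $y$ the relation $w_s=(q-p)/2$. Stars denote the quantities associated with $w^*$.

For $y\le s$ we have $p^*=(6s+12y)/s^3$ and $q^*=(6s-12y)/s^3$. Fix $\xi_0\in(0,1/4)$ so small that $p^*>0$ on the segment $\{y+s=3/2,\ 1/2\le y\le s+2\xi_0\}$. A direct computation gives $r^*(\xi_0+s,s)=\xi_0^{-2}H(s/\xi_0)$, where
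\begin{gather*}
H(\sigma)=\frac{3(11-2\sigma+9\sigma^2+2\sigma^3+\sigma^4)}{(1+3\sigma+\sigma^3)^2}>0,\\
H'(\sigma)=-\frac{6(34-12\sigma+30\sigma^2-10\sigma^3+15\sigma^4+3\sigma^5+\sigma^6)}{(1+3\sigma+\sigma^3)^3}<0
\end{gather*}
for $\sigma\ge0$.

\smallskip
\emph{Step 1: a thin layer.} For $l\ge0$, let $\omega_l$ solve
\[
\omega'=r^*(\xi_0+s,s)-\omega^2/4,\qquad\omega(0)=w^*(\xi_0,0)+l .
\]
It exists on $[0,1]$, because $\omega_l\ge\omega_0=w^*(\xi_0+s,s)$ and $\omega_l'$ is bounded above. Fix $\Lambda>0$ such that $\omega_\Lambda>2\sqrt{r^*}$ at $s=0$. This inequality persists on $[0,1]$. Indeed, at a first contact we would have $\omega_\Lambda'=0$, while $\sqrt{r^*}$ has negative derivative.

Let $\xi=y-s-\xi_0$ and $0<h<\xi_0$. In the layer
\[
\Omega_1=\{0\le\xi\le h,\ s\ge0,\ y+s\le3/2\}
\]
we solve \eqref{wr} with
\[
r=r^*\ \text{ on }\xi=0,\qquad w=w^*+\Lambda(\xi/h)^2\ \text{ on }s=0 .
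\]
As long as $r-r^*$ and $h$ are small, $w$ stays close to the compact family $\{\omega_l:0\le l\le\Lambda\}$, and so is bounded. The second equation then gives $|r-r^*|\le Ch$. Hence, for small $h$, a smooth solution exists in $\Omega_1$ and is bounded uniformly in $h$. On $\xi=h$ it converges uniformly to $(\omega_\Lambda,r^*)$ as $h\to0$. Therefore
\begin{equation}\label{G2}
w>0,\quad q<0\qquad\text{on }\Gamma_2:=\Omega_1\cap\{\xi=h\}.
\end{equation}

Let $e(\xi)$ be the supremum of $|w-w^*|+|r-r^*|$ on the part of the layer between $0$ and $\xi$. Integration along characteristics gives $e(\xi)\le C(\xi/h)^2+C\xi e(\xi)$, whence $e(\xi)\le C(\xi/h)^2$. By \eqref{pq} and the identity $p=2w_y-q$,
\[
\pa_+(p-p^*)=-\frac w2(p-p^*)+O(e),\qquad (p-p^*)|_{s=0}=\frac{4\Lambda\xi}{h^2}+O(e).
\]
So $p-p^*\ge c\xi/h^2$ in $\Omega_1$ for small $h$, and $p=p^*$ on $\xi=0$. We fix $h$ so small that this and \eqref{G2} hold, and that $p>0$ on $\Gamma_2$.

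\smallskip
\emph{Step 2: evolution in $y$.} Let $p_0(y)$ be the trace of $p$ at $s=0$ for $\xi_0\le y\le\xi_0+h$, continued by $p_0(\xi_0+h)e^{-(y-\xi_0-h)}$ for larger $y$. We solve \eqref{pq} for $y\ge\xi_0$, $0\le s\le1$, with $y$ as the evolution variable. The initial data at $y=\xi_0$ are those of $w^*$, and the boundary data are
\[
p(y,0)=p_0(y),\qquad q(y,1)=\max(6-12y,0).
\]
These data are Lipschitz and compatible. So this semilinear problem has a unique Lipschitz solution, which continues as long as it is bounded. The solution equals $w^*$ in $\{\xi\le0,\ y+s\le3/2\}$ and equals the solution of Step 1 in $\Omega_1$.

Let $\Omega$ be the rest of the half strip. Its left boundary consists of $\Gamma_2$ and of a segment $\Gamma_1$ of the line $y+s=3/2$, starting from $(1/2,1)$. By Step 1, $p>0$ on $\Gamma_1$. In $\Omega$ we have
\begin{equation}\label{coop}
\pa_+p=\frac w2\big((-q)-p\big),\qquad \pa_-(-q)=\frac w2\big(p-(-q)\big).
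\end{equation}
The inflow data for $p$, on $\Gamma_1$ and on $s=0$, are positive. Those for $-q$, on $\Gamma_2$ and on $s=1$, are nonnegative. As long as $w\ge0$, the maximum principle for \eqref{coop} therefore gives $p>0$ and $q\le0$, and it bounds $p$ and $-q$ by the supremum of their data.

These signs in turn bound $w$. We have $w(y,1)\ge w(1/2,1)=3$ for $y\ge1/2$, since $w_y=p/2$ there. Then $\pa_-w=p>0$ and \eqref{G2} give $w\ge c>0$ in $\Omega$. On the other hand, $w_y(y,0)\le p_0(y)/2$ for $y\ge\xi_0+h$, and $\pa_+w=q\le0$. As $p_0$ is integrable, $w\le M$ in $\Omega$ for some $M$. By continuation, the solution exists for all $y$ and satisfies all these bounds.

Let $\ell=\limsup_{y\to\infty}\sup_s\max(p,-q)$. Each characteristic crosses the strip while $y$ increases by $1$, and $p_0(y)\to0$. Integration of \eqref{coop} thus gives $\ell\le(1-e^{-M/2})\ell$. Hence $p,q\to0$ as $y\to\infty$, uniformly in $s$. For $y\le\xi_0$ we set $w=w^*$.

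\smallskip
\emph{Step 3: strict inequalities.} Given a small $\eta>0$, choose $L\ge10$ so large that $|p|+|q|<\eta$ for $y\ge L-6$. On $s=1$ we have $p>0$ and $q\ge0$ for $y\ge0$. Moreover $q\ge3$ for $y\le1/4$, and $\pa_-q=-w(p+q)/2<0$ for $y\ge1/4$.

Solve the Cauchy problem in $s$, starting from $s=1$, up to some $s_1\in(1,2)$ close to $1$. Along $y+s={\rm const}$, $y$ decreases when $s$ increases. So $p>0$ and $q>0$ on $[0,L+1]\times\{s_1\}$. We may also assume that $|p|+|q|<\eta$ and $|w|\le M+1/2$ on $[L-5,L+1]\times\{s_1\}$.

\smallskip
\emph{Step 4: truncation.} At $s=s_1$, multiply $p$ and $q$ by a smooth function with values in $[0,1]$, equal to $1$ for $y\le L$ and to $0$ for $y\ge L+1$. Redefine $w$ for $y\ge L$ by $w_y=(p+q)/2$. Solve the Cauchy problem for decreasing $s$ in the region $y\ge L-5+(s_1-s)$.

As long as $|w|\le M+2$, equations \eqref{pq} give $|p|+|q|\le C(M)\eta$, and $w$ varies by at most $C(M)\eta$ along characteristics. For small $\eta$ the solution therefore exists down to $s=0$. It agrees with the previous solution for $y\le L-(s_1-s)$, and it is constant for $y\ge L+1+(s_1-s)$. We glue the two solutions and set $\bw(y,s)=s_1w(s_1y,s_1s)$. This rescaling preserves \eqref{lim} and $w^*$, and gives the claim with $R_0=(L+1)/s_1$.
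\end{proof}

\section{Finite time blow-up}

Fix $\phi_0\in D(A)$, an arc with $a_i>0$, and an interior point $x_0$ of this arc. We drop the index $i$. For small $T>0$ we put
\begin{equation}\label{scale}
x=x_0+\lambda Ty,\quad t=T(1-s),\qquad (u,v)=\frac{D}{a\lambda T^2}\,(w_y,w_s).
\end{equation}
Let $R=R_0+2$. The functions $u,v$ will vanish for $|y|\ge R-1$ and on all other arcs. If we write $\phi_y=\lambda(E-w)$, the first two equations of \eqref{sys} reduce to
\begin{equation}\label{full}
w_{ss}-w_{yy}=ww_y-Ew_y+\beta Tw_s .
\end{equation}

From now on, norms in $y$ are taken on $(-R,R)$, and constants do not depend on $T$. We call a function \emph{flat} if it is constant in $y$ on $[R-1,R]$ and on $[-R,-R+1]$, and we extend flat functions to $\R$ by these constants. With $\rho=s+|y|$, let
\[
\nn g=\|g\|_2+\|\rho g_y\|_2+\|\rho^2g_{yy}\|_2 .
\]
From $\rho\ge s$ and $\|g\|_\infty^2\le C\|g\|_2\|g\|_{H^1}$ we get
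\begin{equation}\label{sob}
\begin{gathered}
\|g\|_\infty+\|\rho g_y\|_\infty\le Cs^{-1/2}\nn g,\qquad \|\rho^2g_y\|_\infty\le C\nn g,\\
\nn{g_1g_2}\le Cs^{-1/2}\nn{g_1}\,\nn{g_2}.
\end{gathered}
\end{equation}

By Proposition \ref{profile}, $\bw-w^*$ is bounded, and the derivatives of $\bw$ of order $k\le2$ are $O(\rho^{-1-k})$. The function $\overline Z=\int_{-R}^y\bw_s\,dy'$ is even, hence also $O(\rho^{-1})$. Therefore
\begin{equation}\label{wbar}
\nn{\bw}+\nn{\overline Z}\le Cs^{-1/2},\qquad \|\rho^2\bw_y\|_\infty\le C .
\end{equation}

We look for a solution of the form $w=\bw+\psi_y$. Let $\X$ be the space of the functions $\psi\in C((0,1];H^3)\cap C^1((0,1];H^2)$ such that $\psi_y=0$ for $|y|\ge R_0+1-s$, the functions $\psi(\cdot,1)$ and $\psi_s(\cdot,1)$ are supported in $[-4,4]$, and
\[
\|\psi\|_\X=\sup_{0<s\le1}\big(\nn{\psi_y}+\nn{\psi_s}\big)<\infty .
\]
Let $\Y$ be the space of the functions $f$ such that $f_y=0$ for $|y|\ge R_0+1-s$ and
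\[
\|f\|_\Y=\int_0^1s^{-1/8}\nn f\,ds<\infty .
\]
We first invert the linearized operator $\mathcal L\psi=\psi_{ss}-\psi_{yy}-\bw\psi_y$.

\begin{prop}\label{inverse}
There is a bounded linear map $\mathcal S:\Y\to\X$ with $\mathcal L\mathcal Sf=f$.
\end{prop}

\begin{proof}
Let $\theta(y)$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. We treat $(1-\theta)f$ and $\theta f$ separately.

For $(1-\theta)f$ we solve for decreasing $s$, with zero data at $s=1$. By finite speed of propagation the solution vanishes for $|y|\le1+s$, and its $y$-derivative vanishes for $|y|\ge R_0+1-s$. On $|y|\ge1$ the coefficient $\bw$ is bounded in $W^{2,\infty}$, and $\nn\cdot$ is equivalent to the $H^2$ norm. The standard energy estimates give the required bound.

For $\theta f$, which we rename $f$, we solve for increasing $s$, with zero data at $s=0$. By density we may assume that $f$ vanishes for small $s$. Then so does the solution $\psi$, and the singularity of $\bw$ does not affect its existence. It is supported in $|y|\le3+s$. It suffices to prove that
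\begin{equation}\label{ek}
e_k(s):=\|\rho^k\pa_y^k(\psi_s,\psi_y)\|_2\le Cs^{1/8}\|f\|_\Y,\qquad k=0,1,2 .
\end{equation}

\emph{The case $k=0$.} Note that $W\ge0$ on $[0,2]$. Choose $B_0$ such that $|W(z)|\le B_0/(2z)$ for $z\ge2$. Let $F$ be an even Lipschitz function with $F'=W$ on $(0,2)$ and $F'=B_0/z^2$ on $(2,\infty)$. Then $F$ is bounded, and $zF'\ge|F'-W|$. With $z=y/s$ and $\mu=e^{F(z)}$, integration by parts gives
\begin{align*}
\frac d{ds}\int\mu(\psi_s^2+\psi_y^2)\,dy
&=-\int\mu\frac{zF'}s(\psi_s^2+\psi_y^2)\,dy+2\int\mu\psi_s\Big(\Big(\bw-\frac{F'}s\Big)\psi_y+f\Big)dy\\
&\le C\int\mu(\psi_s^2+\psi_y^2)\,dy+2\int\mu\psi_sf\,dy ,
\end{align*}
because $\bw=W/s+O(1)$. Hence $e_0(s)\le C\int_0^s\|f\|_2\,d\sigma$, which implies \eqref{ek} for $k=0$.

\emph{The cases $k=1,2$.} The function $\zeta=\pa_y^k\psi$ solves $\mathcal L\zeta=g_k$, where
\[
g_1=f_y+\bw_y\psi_y,\qquad g_2=f_{yy}+2\bw_y\psi_{yy}+\bw_{yy}\psi_y .
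\]
Following Laplace's classical substitution, let $P^\pm=\zeta_s\mp(\zeta_y+\bw\zeta/2)$. Then
\[
(\pa_s\pm\pa_y)P^\pm\pm\frac{\bw}2P^\pm=g_k-\Big(\frac{\bw^2}4+\frac{\bw_y\pm\bw_s}2\Big)\zeta=g_k+O(\rho^{-2})\zeta .
\]
Consider a characteristic $y=y_0\pm\sigma$. Along it, $\rho$ is comparable with $\sigma+|y_0|$. Since $W$ is Lipschitz and $W(\pm1)=\pm6$, we have
\[
\pm\bw=\frac6\sigma+O\Big(1+\frac{|y_0|}{\sigma^2}\Big)\quad(\sigma\ge|y_0|),\qquad
\bw=O\Big(\frac1{|y_0|}\Big)\quad(\sigma\le|y_0|).
\]
So the integrating factor between $\sigma$ and $s\ge\sigma$ satisfies
\[
\exp\Big(\mp\frac12\int_\sigma^s\bw\Big)\le C\Big(\frac{\sigma+|y_0|}{s+|y_0|}\Big)^3\le C\Big(\frac{\rho(\sigma)}{\rho(s)}\Big)^k .
\]
By Minkowski's inequality,
\[
\|\rho^kP^\pm(s)\|_2\le C\int_0^s\big(\|\rho^kg_k\|_2+\|\rho^{k-2}\zeta\|_2\big)\,d\sigma .
\]
Using $\rho\ge\sigma$, we deduce
\[
e_k(s)\le Ce_{k-1}(s)+C\int_0^s\Big(\nn f+\frac1\sigma\sum_{j<k}e_j(\sigma)\Big)d\sigma .
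\]
Now \eqref{ek} follows by induction.
\end{proof}

We turn to the parabolic equation. Given a flat function $w$, define $u$ by \eqref{scale} and extend it by zero to the network. Let $\phi[w]$ solve $\phi_t+A\phi=au$ with zero initial datum, and set
\[
\mathcal E(w)=w+\lambda^{-1}\pa_y\phi[w],\qquad |y|<R .
\]
The map $\mathcal E$ is linear.

\begin{prop}\label{field}
Let $\kappa\in\{0,1/2\}$. Let $w$ and $Z$ be flat, with
\[
w_s=Z_y,\qquad w(R,s)=-w(-R,s),\qquad \nn w+\nn Z\le s^{-\kappa}.
\]
Then $\mathcal E(w)=E^1+E^2$, where
\[
\|E^1\|_\infty+s^\kappa\|E^1_y\|_2\le CT^{1/2}s^{-1/4}(1-s)^{-1/2},\qquad \|E^2\|_{H^1}\le CT .
\]
If $w$ is odd, so is $E^1$.
\end{prop}

\begin{proof}
Let $\widehat\phi$ solve $\widehat\phi_t=D\widehat\phi_{xx}+au-b\widehat\phi$ on the whole line, with zero initial datum. Put $E^1=w+\lambda^{-1}\widehat\phi_y$. This function is odd if $w$ is. With $\ep=\lambda^2T/D$, it satisfies
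\[
-E^1_s=\ep^{-1}E^1_{yy}-bTE^1+bTw-Z_y,\qquad E^1(\cdot,1)=w(\cdot,1).
\]
Writing $G_\tau=e^{-bT\tau}\exp(\ep^{-1}\tau\pa_y^2)$, we obtain
\begin{equation}\label{duh}
E^1(s)=G_{1-s}w(1)+\int_s^1G_{\sigma-s}(bTw-Z_y)(\sigma)\,d\sigma .
\end{equation}

The first term has $y$-derivative bounded by $C(\ep/(1-s))^{1/2}\|w_y(1)\|_1$. Its value at $y=0$ only involves the even part of $w(1)$, which is supported in $(-R,R)$. That value is therefore also $O((\ep/(1-s))^{1/2})$. So this term is $O(T^{1/2}(1-s)^{-1/2})$ in $W^{1,\infty}(-R,R)$.

A flat function $g$ is the sum of a function supported in $(-R,R)$ and of two fixed smooth steps multiplied by $g(\pm R)$. Moreover $|g(\pm R)|\le\|g\|_2$. The usual bounds for the Gaussian kernel then give, for $\tau,T\le1$,
\begin{gather*}
\|G_\tau g\|_\infty\le C\tau^{-1/4}\|g\|_2,\qquad \|\pa_yG_\tau g\|_\infty\le CT^{1/2}\tau^{-3/4}\|g\|_2,\\
\|\pa_y^2G_\tau g\|_2\le CT^{1/2}\tau^{-3/4}\|g\|_2^{1/2}\|g\|_{H^1}^{1/2}.
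\end{gather*}
We apply the first two bounds to $w$ and the last two to $Z$. Here $\|w\|_2+\|Z\|_2\le\sigma^{-\kappa}$ and $\|Z\|_{H^1}\le C\sigma^{-1-\kappa}$. Since
\[
\int_s^1(\sigma-s)^{-3/4}\sigma^{-\vartheta}d\sigma\le Cs^{1/4-\vartheta}\qquad(\vartheta=1/2,\ 1),
\]
the integral in \eqref{duh} satisfies the bound claimed for $E^1$.

Let $\chi(x)$ be a smooth cut-off, independent of $T$, supported inside the arc and equal to $1$ near $x_0$. Then $\phi^2=\phi[w]-\chi\widehat\phi$ has zero initial datum and solves
\[
\phi^2_t+A\phi^2=D(2\chi'\widehat\phi_x+\chi''\widehat\phi).
\]
The source $u$ is supported within distance $\lambda RT$ of $x_0$. For times at most $T$, the heat kernel and its derivatives are $O(e^{-c/T})$ between this set and the support of $\chi'$. After one integration by parts, only $\int_0^1\|w\|_2\,ds\le2$ is needed to conclude that the right hand side is bounded in $H^1$, uniformly in $T$. By \eqref{heat}, $\phi^2$ is bounded in $H^2$. Thus $E^2=\lambda^{-1}\phi^2_y=T\phi^2_x$ satisfies its bound.
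\end{proof}

\begin{theo}[Blow-up]\label{blowup}
Let $x_0$ be an interior point of an arc $I_i$ with $a_i>0$, and let $\phi_0\in D(A)$ be arbitrary. For every sufficiently small $T>0$ there are $u_0,v_0\in H^1$, with compact support in the interior of $I_i$ and with $u_0\ge|v_0|$, such that $T_{\max}=T$. As $t\to T$,
\[
u_i(x,t)=\frac{6D_i}{a_i\lambda_i}\,\frac{1+o(1)}{(T-t)^2}\qquad\text{uniformly for }|x-x_0|\le\lambda_i(T-t).
\]
In particular, $\|u(t)\|_p\to\infty$ for every $p\in[1,\infty]$.
\end{theo}

\begin{proof}
For $w=\bw+\psi_y$, the function $E$ in \eqref{full} is
\[
E=E_0+\mathcal E(\bw)+\mathcal E(\psi_y),\qquad E_0=\lambda^{-1}\pa_ye^{-tA}\phi_0 ,
\]
and $\|E_0\|_{H^1}\le CT$. Put $B(g,E)=\int_{-R}^yg_yE\,dy'$. Since $\bw$ solves \eqref{lim}, equation \eqref{full} is the $y$-derivative of
\begin{equation}\label{fix}
\mathcal L\psi=f(\psi):=\tfrac12\psi_y^2+\beta T(\overline Z+\psi_s)-B(\bw+\psi_y,E).
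\end{equation}
For $\psi\in\X$, the function $f(\psi)$ satisfies the support condition of $\Y$.

We first estimate $B$ for flat $g$. Let $J=\int_{-R}^Rg_yE\,dy$. Hardy's inequality, applied to $B$ on $(-R,0)$ and to $B-J$ on $(0,R)$, gives $\|B\|_2\le C(\|yg_yE\|_2+|J|)$. Differentiating $B$, and integrating by parts in $J$, we obtain
\begin{equation}\label{bil}
\begin{gathered}
\nn{B(g,E)}\le C\big(\nn g\,\|E\|_\infty+\|\rho^2g_y\|_\infty\|E_y\|_2+|J|\big),\\
|J|\le C\|g\|_2\big(\|E\|_\infty+\|E_y\|_2\big).
\end{gathered}
\end{equation}

Let $\|\psi\|_\X\le1$. We apply Proposition \ref{field} to $(\bw,\overline Z)$ with $\kappa=1/2$, using \eqref{wbar}, and to $(\psi_y,\psi_s)$ with $\kappa=0$. This gives $E=\overline E+\widetilde E(\psi)$, where $\overline E$ is odd and independent of $\psi$, and
\[
\|\overline E\|_\infty+s^{1/2}\|\overline E_y\|_2+\|\widetilde E\|_\infty+\|\widetilde E_y\|_2\le CT^{1/2}s^{-1/4}(1-s)^{-1/2}.
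\]
The map $\widetilde E$ is affine. Its linear part satisfies the same bound, multiplied by $\|\psi\|_\X$.

For the term $B(\bw,\overline E)$ we have $J=0$, because $\bw_y$ is even and $\overline E$ is odd. For the terms $B(\bw,\widetilde E)$, $B(\psi_y,\overline E)$ and $B(\psi_y,\widetilde E)$ we use the second line of \eqref{bil}. By \eqref{sob} and \eqref{wbar}, all four terms satisfy
\[
\nn B\le CT^{1/2}s^{-3/4}(1-s)^{-1/2}.
\]
The right hand side is integrable against $s^{-1/8}$. Moreover,
\[
\nn{\psi_y^2}\le Cs^{-1/2}\|\psi\|_\X^2,\qquad \nn{\beta T(\overline Z+\psi_s)}\le CTs^{-1/2}.
\]
By bilinearity, for $\psi,\psi'$ in the unit ball of $\X$,
\begin{gather*}
\|f(\psi)\|_\Y\le C\big(T^{1/2}+\|\psi\|_\X^2\big),\\
\|f(\psi)-f(\psi')\|_\Y\le C\big(T^{1/2}+\|\psi\|_\X+\|\psi'\|_\X\big)\|\psi-\psi'\|_\X .
\end{gather*}
For small $T$, the map $\psi\mapsto\mathcal Sf(\psi)$ is thus a contraction on a ball of radius $CT^{1/2}$ in $\X$. Its fixed point solves \eqref{fix}.

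Define $(u,v)$ by \eqref{scale}, and let $\phi=e^{-tA}\phi_0+\phi[w]$. On compact subintervals of $[0,T)$, the pair $(u,v)$ is bounded in $H^1$ and continuous in $L^2$, and it vanishes near all the nodes. So the data are admissible and $(U,\phi)$ solves \eqref{mild}. By Proposition \ref{local}, it is the solution of the problem on $[0,T)$.

At $s=1$, the functions $\psi_{yy}$ and $\psi_{ys}$ are supported in $[-4,4]$, and they are $O(T^{1/2})$ by \eqref{sob}. Property (3) of Proposition \ref{profile} then gives $u_0\ge|v_0|$ for small $T$.

Finally, for $|y|\le s$ and small $s$, we have $\bw_y=6/s^2$, while $|\psi_{yy}|\le Cs^{-3/2}$ by \eqref{sob}. In view of \eqref{scale}, this is the stated asymptotic formula. It implies $\|u(t)\|_1\ge c/(T-t)$ for $t$ near $T$, and hence $T_{\max}=T$.
\end{proof}

\begin{rema}
If all the $a_i$ vanish, then $\phi=e^{-tA}\phi_0$ and the equation for $U$ is linear. Hence all admissible data give global solutions if and only if $a_i=0$ for every $i$. A single arc is allowed, so Theorem \ref{blowup} covers the Neumann problem on an interval. Since $u$ and $v$ vanish near the nodes, the same solutions also satisfy the transmission conditions of \cite{BNR}.
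\end{rema}

\begin{rema}
The mass is conserved, so in Theorem \ref{blowup} the negative part of $u$ becomes unbounded in $L^1$, although $u_0^\pm\ge0$. The data belong to the class of \cite{GN}. We do not claim that they are $C^\infty$, that the blow-up is stable, or that it is the one seen in the simulations of \cite{BNR}. The largest mass for which global existence always holds remains to be determined.
\end{rema}

\end{document}
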